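\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathbf B}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\step}[1]{\xrightarrow{\,#1\,}}

\title[Tropical dualities from the Laurent phenomenon]{Tropical dualities and their polytope realization from the Laurent phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using the theory of polytope functions, Pan extended the dualities between $G$-matrices and $C$-matrices to totally sign-skew-symmetric cluster algebras and realized these matrices in Newton polytopes. We derive these results from the Laurent phenomenon, by restricting $F$-polynomials to a coordinate axis. Sign-coherence is not assumed; it comes out of the same induction.

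One clause of Pan's realization theorem matches all faces of the polytopes attached to $B$ and $-B^\top$. We prove it for the faces which carry the $G$-matrices and $C$-matrices, and show by an example of rank $4$ that it is false in general.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fomin and Zelevinsky defined cluster algebras, and proved the Laurent phenomenon, for totally sign-skew-symmetric (TSSS) exchange matrices \cite{FZ1}. Their conjecture that $c$-vectors are sign-coherent \cite{FZ4} was settled with quivers with potentials in the skew-symmetric case \cite{DWZ}, with scattering diagrams in the skew-symmetrizable case \cite{GHKK}, with unfoldings in the acyclic case \cite{HL}, and with polytope functions in general \cite{LP}.

Nakanishi and Zelevinsky \cite{NZ} deduced several dualities between $G$-matrices and $C$-matrices from sign-coherence. They also need the $c$-vectors of $B$ and $-B^\top$ to have the same signs, which is clear when $B$ has a skew-symmetrizer. Liu \cite{L} extended their argument to TSSS matrices with this property, verified the property in the acyclic case and conjectured it in general. Pan \cite{P} then treated this conjecture, the dualities and a polytope realization of the matrices together. That proof is a double induction on rank and length, built on the results of \cite{LP} about mutations and faces of polytope functions.

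The proof given here needs only the Laurent phenomenon and the formal identities of \cite{FZ4}. It does not use positivity, polytope functions, induction on the rank, or any known case of sign-coherence. The idea is to set all variables but the $k$-th to zero in the $F$-polynomials of a seed. Then either they all become $1$, or each becomes $(1+z_k)^{-g_k}$, where $g$ is its $g$-vector. The Laurent phenomenon forces $g_k\geqslant0$ in the first case and $g_k\leqslant0$ in the second. So the rows of the $G$-matrix are sign-coherent, and this supplies the hypothesis of \cite{NZ} one step before it is needed.

The paper has the following plan. Section 2 lists the facts that we quote, and Section 3 carries out the restriction to an axis.

In Section 4 we prove the following theorem, which contains \cite[Proposition 6.3 and Theorem 6.4]{P}.

\begin{Theorem}\label{main1}
In a TSSS cluster algebra, the columns of $C$-matrices and the rows of $G$-matrices are sign-coherent. Moreover, for all $s,t\in\T_n$:

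(i)\;$(G^{B_t;t}_s)^\top=C^{B_s^\top;s}_t$.

(ii)\;$G^{B_s;s}_t\,G^{-B_t;t}_s=I_n$.

(iii)\;$G^{B_s;s}_t\,(C^{-B_s^\top;s}_t)^\top=I_n$ and $C^{B_s;s}_t\,C^{-B_t;t}_s=I_n$.

(iv)\;$G^{B_s;s}_t$ is sign-synchronic to $G^{-B_s^\top;s}_t$, and $C^{B_s;s}_t$ to $C^{-B_s^\top;s}_t$.
\end{Theorem}

In Section 5 we deduce the polytope realization \cite[Theorem 7.3 (i)--(iii)]{P}. It concerns the Newton polytope $N_t$, with respect to the seed at $t$, of the product of the exchange binomials at $t_0$. For $t=t_0$ this is the unit cube.

\begin{Theorem}[Theorem \ref{realization}]
Let $\epsilon=\pm$, and consider the vertex of $N_t$ which correlates to the top ($\epsilon=+$) or bottom ($\epsilon=-$) vertex of the cube.

(i)\;The primitive edge vectors leaving it are the columns of $-\epsilon C^{\epsilon B_t;t}_{t_0}$.

(ii)\;The primitive outer normals of the facets through it are the columns of $\epsilon G^{-\epsilon B_t^\top;t}_{t_0}$.

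(iii)\;The mutation $\mu_k$ induces a mutation of the face spanned by the edges labeled by $I$ exactly when the $k$-th row of this $G$-matrix vanishes outside $I$. That row then determines the induced direction.
\end{Theorem}

Section 6 deals with the remaining clause, \cite[Theorem 7.3 (iv)]{P}. It asserts a dimension-preserving bijection between all faces of the polytopes $N_t$ for $B$ and for $-B^\top$. We do not prove it as stated, because it is false.

\begin{Theorem}[Propositions \ref{star} and \ref{counter}]
A bijection with the properties required in \cite{P} exists between the faces through the vertices above. However, there are a TSSS matrix $B$ of size $4$ and a vertex $t\in\T_4$ for which the two polytopes have $36$ and $37$ vertices.
\end{Theorem}

That clause is used in the proof of sign-synchronicity in \cite{P}. Our proof of Theorem \ref{main1} is independent of it.

\section{Preliminaries}

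\subsection{Notations and notions}\quad

(i)\;We write $[1,n]=\{1,\dots,n\}$ and $[a]_+=\max\{a,0\}$, the latter entrywise for vectors. The standard basis of column vectors is $e_1,\dots,e_n$, and $z^p=\prod_iz_i^{p_i}$. For $I\subseteq[1,n]$, the matrix $A[I]$ consists of the columns of $A$ labeled by $I$.

(ii)\;A non-zero vector $v$ \textbf{has sign} $\sigma=\pm$ if $\sigma v\geqslant0$. It is \textbf{sign-coherent} if it has a sign. Two matrices are \textbf{sign-synchronic} if corresponding entries are both positive, both negative or both zero.

(iii)\;For a square matrix $A$ with zero diagonal, put
\[R_k(A)=I_n-2e_ke_k^\top+e_k\,[e_k^\top A]_+ .\]
Left multiplication by this matrix changes only the $k$-th entry of a vector, and
\begin{equation}\label{R}
R_k(A)^2=I_n,\qquad R_k(A)e_k=-e_k,\qquad R_k(A)-R_k(-A)=e_ke_k^\top A.
\end{equation}

\subsection{Cluster algebras}
Let $\T_n$ be the $n$-regular tree with edges labeled by $[1,n]$. We write $t\step{k}t'$, or $t'=\mu_kt$, for a step along an edge labeled $k$. Mutation sequences are walks in $\T_n$, and may backtrack.

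The matrix mutation $\mu_k$ negates the $k$-th row and column and adds $[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+$ to every other entry $b_{ij}$. An integer matrix $B$ is \textbf{sign-skew-symmetric} if it is sign-synchronic to $-B^\top$. A \textbf{pattern} is a family $\B=(B_t)_{t\in\T_n}$ of such matrices with $B_{\mu_kt}=\mu_k(B_t)$; its members are the \textbf{TSSS matrices}. The entries and columns of $B_t$ are $b^t_{ij}$ and $b^t_j$. Mutation commutes with negation and transposition, so $-\B$, $\B^\top$ and $\check\B=-\B^\top$ are patterns too.

Fix $s\in\T_n$. Mutating $\binom{B_s}{I_n}$ from $s$ to $t$ gives a matrix $\binom{B_t}{C^s_t}$. This defines the \textbf{$C$-matrix} $C^s_t$, with columns $c^s_{j;t}$. The clusters $X_t=(x_{1;t},\dots,x_{n;t})$ with \textbf{principal coefficients} $Y$ at $s$ are obtained from $X_s=X$ by the exchange relations
\begin{equation}\label{exchange}
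x_{j;t}\,x_{j;\mu_jt}=Y^{[c^s_{j;t}]_+}X_t^{[b^t_j]_+}+Y^{[-c^s_{j;t}]_+}X_t^{[-b^t_j]_+}.
\end{equation}
For seeds $(X_t,Y_t,B_t)$ over any semifield $\P$, put $\hat y_{j;t}=y_{j;t}X_t^{b^t_j}$.

\begin{Theorem}\label{FZ}
(i)\;\cite[Theorem 3.1]{FZ1} Every cluster variable is a Laurent polynomial over $\Z\P$ in every cluster.

(ii)\;\cite[Proposition 3.6, Corollary 6.3, (6.14)]{FZ4} With principal coefficients at $s$, we have $x_{i;t}=X^{g^s_{i;t}}F^s_{i;t}(\hat Y_s)$ with $g^s_{i;t}\in\Z^n$ and $F^s_{i;t}\in\Z[z_1,\dots,z_n]$. The \textbf{$G$-matrix} $G^s_t=(g^s_{ki;t})$ with columns $g^s_{i;t}$ satisfies $G^s_tB_t=B_sC^s_t$.

(iii)\;\cite[Corollary 6.3, Proposition 3.9]{FZ4} Over any semifield,
\[x_{i;t}=X_s^{g^s_{i;t}}F^s_{i;t}(\hat Y_s)\big/F^s_{i;t}|_\P(Y_s).\]
For $t\step{k}t'$, the tuples $z=\hat Y_t$ and $z'=\hat Y_{t'}$ satisfy
\begin{equation}\label{Y}
z'_k=z_k^{-1},\qquad z'_j=z_jz_k^{[b^t_{kj}]_+}(1+z_k)^{-b^t_{kj}}\quad(j\neq k).
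\end{equation}

(iv)\;\cite[Proposition 5.3]{FZ4} Replacing $\B$ by $-\B$ turns $F^s_{i;t}$ into a monomial times $F^s_{i;t}(z_1^{-1},\dots,z_n^{-1})$.
\end{Theorem}

Although \cite{FZ4} is written for skew-symmetrizable matrices, the proofs of these statements use neither a skew-symmetrizer nor sign-coherence; compare \cite[Sections 2 and 4]{L}.

We write $C^s_t(\B)$ or $C^{B_s;s}_t$ when the pattern has to be named, and similarly for $G$ and $F$. A check, as in $\check C^s_t$, refers to $\check\B$.

Let $t\step{j}t'$, and omit the superscript $s$. Setting $X=1$ in (\ref{exchange}) gives
\begin{equation}\label{F}
F_{j;t}F_{j;t'}=z^{[c_{j;t}]_+}\prod_iF_{i;t}^{[b^t_{ij}]_+}+z^{[-c_{j;t}]_+}\prod_iF_{i;t}^{[-b^t_{ij}]_+}.
\end{equation}
\emph{If} $c_{j;t}$ has sign $\sigma$, then
\begin{equation}\label{CG}
C_{t'}=C_t\,R_j(\sigma B_t),\qquad G_{t'}=G_t\,R_j(-\sigma B_t^\top)^\top .
\end{equation}
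The first formula is matrix mutation. The second says that $g_{j;t}+g_{j;t'}=G_t[-\sigma b^t_j]_+$, and is read off from the term of (\ref{exchange}) without $Y$.

\subsection{Newton polytopes}
The \textbf{Newton polytope} $N(F)$ of a polynomial $F$ is the convex hull of its exponents, weighted by the coefficients. Products correspond to Minkowski sums. For $\omega\in\R^n$, give $z_i$ the degree $\omega_i$. Let $\deg_\omega F$ be the top degree in $F$ and $\ini_\omega F$ the sum of the terms of that degree. Then $N(\ini_\omega F)$ is the face $N(F)^\omega$ on which $\omega$ is maximal.

The function $\deg_\omega$ extends to rational functions. On a subtraction-free expression it is computed by replacing sums with maxima and products with sums. By (\ref{F}), all $F$-polynomials have such expressions.

\section{$F$-polynomials on a coordinate axis}
In this section $s\in\T_n$ and $k\in[1,n]$ are fixed, and the superscript $s$ is omitted. Let $f_{i;t}\in\Z[z_k]$ be obtained from $F_{i;t}$ by setting $z_l=0$ for all $l\neq k$.

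\begin{Lemma}\label{laurent}
$(1+z_k)^{g_{ki;t}}f_{i;t}$ is a polynomial.
\end{Lemma}
\begin{proof}
Take principal coefficients at $s$ and write $x_{i;t}=\sum_dx_k^dP_d$ with $P_d\in\Z[Y][x_l^{\pm1}:l\neq k]$. Substitute $x_k=X^{[-b^s_k]_+}(1+\hat y_k)/x_{k;\mu_ks}$, noting that $\hat y_k$ does not involve $x_k$. By the Laurent phenomenon at $\mu_ks$, each $(1+\hat y_k)^dP_d$ is a Laurent polynomial in $X$ and $Y$. It is a polynomial in $Y$, because no $y_l$ divides $1+\hat y_k$.

Take $d=g_{ki;t}$ and set $y_l=0$ for $l\neq k$. Then $x_k^dP_d$ becomes $X^{g_{i;t}}f_{i;t}(\hat y_k)$. Setting $X=1$ gives the claim.
\end{proof}

Call a walk starting at $s$ \textbf{coherent} if at each of its steps $t\step{j}t'$ the vectors $c_{j;t}$ and $\check c_{j;t}$ have a common sign. This imposes no condition at the end of the walk. By (\ref{R}) and (\ref{CG}), every vertex $t$ of a coherent walk satisfies
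\begin{equation}\label{dual}
G_t^\top\check C_t=I_n=\check G_t^\top C_t .
\end{equation}
In particular these matrices are invertible over $\Z$, so their columns are primitive.

\begin{Lemma}\label{key}
Along a coherent walk the following hold.

(i)\;At every vertex $t$, the $k$-th rows of $G_t$ and $\check G_t$ have a common sign, and $f_{i;t}=(1+z_k)^{[-g_{ki;t}]_+}$ for all $i$.

(ii)\;At every step $t\step{j}t'$, with common sign $\sigma$, we have $c_{j;t}=\sigma e_k$ if and only if $\check c_{j;t}=\sigma e_k$.
\end{Lemma}
\begin{proof}
Say that $t$ has \emph{type} $m\in\{0,1\}$ for $\B$ if
\[f_{i;t}=(1+z_k)^{-m\,g_{ki;t}}\quad\text{for all }i.\]
In type $0$ the $k$-th row of $G_t$ has sign $+$, by Lemma \ref{laurent}. In type $1$ it has sign $-$, since the $f_{i;t}$ are polynomials. So (i) follows if every vertex has a type, the same for $\B$ and $\check\B$. The vertex $s$ has type $0$ for both. Assume that $t$ has type $m$ for both, and consider the next step $t\step{j}t'$.

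(a)\;\emph{If $c_{j;t}\neq\sigma e_k$, then $t'$ has type $m$ for $\B$.} Indeed, $z^{\sigma c_{j;t}}$ then vanishes on the axis, so (\ref{F}) becomes $f_{j;t}f_{j;t'}=\prod_if_{i;t}^{[-\sigma b^t_{ij}]_+}$. This is the multiplicative form of the recurrence (\ref{CG}) for $g$-vectors.

(b)\;\emph{If $\check c_{j;t}=\sigma e_k$, then the $k$-th rows of $G_t$ and $G_{t'}$ are $\sigma e_j^\top$ and $-\sigma e_j^\top$.} This follows from (\ref{dual}) and $\check c_{j;t'}=-\check c_{j;t}$.

The type determines the sign of the $k$-th row, so the conclusions of (a) and (b) exclude each other. Hence $\check c_{j;t}=\sigma e_k$ implies $c_{j;t}=\sigma e_k$. Exchanging $\B$ and $\check\B$ gives the converse, and (ii) holds for this step.

If neither vector is $\sigma e_k$, then $t'$ has type $m$ for both patterns by (a). If both are, then (b) shows that $f_{i;t}=1$ for $i\neq j$, and (\ref{F}) becomes $f_{j;t}f_{j;t'}=1+z_k$. Thus the step interchanges the two possibilities
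\[(g_{kj},f_j)=(1,\,1)\qquad\text{and}\qquad(g_{kj},f_j)=(-1,\,1+z_k),\]
and $t'$ has type $1-m$ for $\B$. The same applies to $\check\B$.
\end{proof}

\section{Duality of $G$-matrices and $C$-matrices}
The matrix computation in the next proof is that of Nakanishi and Zelevinsky \cite[Section 3]{NZ}; see also \cite[Section 4]{L}. Lemma \ref{key} takes the place of their hypotheses.

\begin{Theorem}\label{duality}
For every pattern $\B$ and all $s,t\in\T_n$:

(a)\;$c^s_{j;t}$ and $\check c^s_{j;t}$ have a common sign for each $j$.

(b)\;$C^s_t(\B)\,C^t_s(-\B)=I_n$.
\end{Theorem}
\begin{proof}
We use induction on the distance $r$ from $s$ to $t$, for all patterns at once. The case $r=0$ is trivial. Let $r\geqslant1$. By (a) for smaller distances, every walk of length at most $r$ is coherent.

We first prove (b). If $t=\mu_js$, both factors equal $R_j(B_s)$. If $r\geqslant2$, write the path as $s\step{k}u\to\cdots\to v\step{j}t$, where $u=v$ is allowed, and put
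\[C=C^u_v(\B),\qquad P_\pm=R_k(\mp B_u),\qquad Q_\pm=R_j(\pm B_v).\]
By induction $C^v_u(-\B)=C^{-1}$. Let $\sigma$ and $\delta$ be the signs of $Ce_j$ and $C^{-1}e_k$. Then (\ref{CG}) gives $C^v_s(-\B)=C^{-1}P_\delta$ and $C^u_t(\B)=CQ_\sigma$. By induction their inverses are $C^s_v(\B)=P_\delta C$ and $C^t_u(-\B)=Q_\sigma C^{-1}$. One more step gives
\[C^s_t(\B)=P_\delta CQ_{\sigma'},\qquad C^t_s(-\B)=Q_\sigma C^{-1}P_{\delta'},\]
where $\sigma'$ and $\delta'$ are the signs of $P_\delta Ce_j$ and $Q_\sigma C^{-1}e_k$. We must show that
\[P_\delta CQ_{\sigma'}=P_{\delta'}CQ_\sigma .\]

Suppose that $Ce_j$ is not a multiple of $e_k$, so that $C^{-1}e_k$ is not a multiple of $e_j$. Then $P_\delta$ preserves a non-zero entry of the first vector, and $Q_\sigma$ one of the second. Hence $\sigma'=\sigma$ and $\delta'=\delta$, which suffices.

Otherwise $Ce_j=\sigma e_k$. Then $\delta=\sigma$ and $\sigma'=\delta'=-\sigma$, so we need $P_+CQ_-=P_-CQ_+$. Lemma \ref{key} (ii) for the walk from $u$ to $t$, together with (\ref{dual}), gives $e_k^\top G^u_v=\sigma e_j^\top$. Therefore $e_k^\top B_uC=e_k^\top G^u_vB_v=\sigma e_j^\top B_v$. By (\ref{R}),
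\begin{align*}
P_+CQ_--P_-CQ_+&=(P_+-P_-)CQ_--P_-C(Q_+-Q_-)\\
&=-\sigma e_ke_j^\top B_vQ_-+\sigma e_ke_j^\top B_v .
\end{align*}
This is zero, because $b^v_{jj}=0$ implies $e_j^\top B_vQ_-=e_j^\top B_v$. So (b) holds at distance $r$.

By (b) and (\ref{dual}), applied to the walk from $t$ to $s$,
\begin{equation}\label{transpose}
C^s_t(\B)=C^t_s(-\B)^{-1}=G^t_s(\B^\top)^\top .
\end{equation}
Likewise $C^s_t(\check\B)=G^t_s(-\B)^\top$. Now (a) is Lemma \ref{key} (i) for the pattern $\B^\top$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}, except for (iv)]
All walks are now coherent, so Lemma \ref{key}, (\ref{dual}) and (\ref{transpose}) always hold. With Theorem \ref{duality} this gives sign-coherence, (i) and (iii). By (i), statement (ii) is the transpose of Theorem \ref{duality} (b) for $\check\B$.
\end{proof}

Inverting (\ref{CG}) for $-\B$ describes a change of the initial vertex. If $t\step{k}t'$ and $\delta$ is the common sign of the $k$-th rows of $G^t_u$ and $\check G^t_u$, then
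\begin{equation}\label{base}
C^{t'}_u=R_k(-\delta B_t)\,C^t_u,\qquad \check G^{t'}_u=R_k(-\delta B_t)^\top\check G^t_u ,
\end{equation}
and the same holds with $\B$ and $\check\B$ exchanged.

It remains to compare zero entries. Fix $t_0\in\T_n$ and $I\subseteq[1,n]$. Let $\T_I$ be the subtree reached from $t_0$ by edges labeled by $I$. The $I\times I$ submatrices of the $B_u$, $u\in\T_I$, form a pattern $\B|_I$.

\begin{Definition}
Along a walk starting at $t_0$, the \textbf{companion} $u\in\T_I$ of a vertex $t$ is defined as follows. The companion of the starting vertex is $t_0$. At a step $t\step{k}t'$, the companion of $t'$ is $u'=\mu_ju$ if $c^t_{j;u}=e_k$ for some $j\in I$, and $u'=u$ otherwise. We put $\Gamma=C^t_u[I]$.
\end{Definition}

In the skew-symmetrizable case this construction corresponds to Muller's restriction of scattering diagrams \cite{M}, to the $g$-pairs of \cite{CL} and to the Bongartz completion of \cite{CGY}.

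\begin{Lemma}\label{companion}
(i)\;$\Gamma$ is non-negative, and $C^t_v[I]=\Gamma\,C^u_v(\B|_I)$ for all $v\in\T_I$.

(ii)\;At a step $t\step{k}t'$,
\[u'\neq u\iff e_k\in\Gamma\R^I\iff \check g^t_{ki;t_0}=0\text{ for all }i\notin I.\]
\end{Lemma}
\begin{proof}
(i)\;At the start $\Gamma=I_n[I]$. Suppose that $\Gamma\geqslant0$ at $t$. By (\ref{base}), passing from $C^t_u$ to $C^{t'}_u$ changes only the $k$-th row. If $u'=\mu_ju$, then $c^{t'}_{j;u}=-e_k$, so passing on to $C^{t'}_{u'}$ also changes only the $k$-th row, and restores the $j$-th column to $e_k$. Every column of $\Gamma$ other than $e_k$ has a positive entry outside the $k$-th row. That entry survives, so the column stays non-negative by sign-coherence.

The formula is clear for $v=u$. Since $\Gamma$ is non-negative and injective, it preserves the sign of a vector. Hence both sides obey the same recurrence (\ref{CG}) on $\T_I$.

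(ii)\;By (\ref{dual}) we have $e_k=\sum_i\check g^t_{ki;u}c^t_{i;u}$. Also $\check g^t_{i;u}=\check g^t_{i;t_0}$ for $i\notin I$. This proves the second equivalence. If $e_k\in\Gamma\R^I$, the sum writes $e_k$ as a combination of the non-negative columns of $\Gamma$ with integer coefficients of one sign. So $e_k$ is one of these columns, which means $u'\neq u$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} (iv)]
By Lemma \ref{key} (ii), the companions for $\B$ and $\check\B$ coincide. Apply Lemma \ref{companion} (ii) to both patterns, with $I=[1,n]\setminus\{i\}$ and a walk ending in $t\step{k}t'$. It shows that $g^t_{ki;t_0}=0$ if and only if $\check g^t_{ki;t_0}=0$. The non-zero entries have equal signs by Lemma \ref{key} (i). The claim for $C$-matrices follows from (\ref{transpose}).
\end{proof}

\section{Polytope realization of $G$-matrices and $C$-matrices}
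Fix $t_0$, and let
\[\Pi_t=\prod_{l=1}^nF^t_{l;t_0}F^t_{l;\mu_lt_0},\qquad N_t=N(\Pi_t).\]
Thus $N_{t_0}$ is the unit cube. If a mutation sequence $\mu$ leads from $t_0$ to $t$, then $N_t$ is the polytope $\mu(N)$ of \cite[Section 7]{P}. Its behavior under one mutation is given by the following form of \cite[Proposition 6.8]{FZ4}.

\begin{Lemma}\label{change}
Let $t\step{k}t'$, let $z'$ be given by (\ref{Y}), and let $\delta$ be the sign of the $k$-th row of $G^t_u$. Then, with $g=g^t_{i;u}$,
\[F^{t'}_{i;u}(z')=F^t_{i;u}(z)\,(1+z_k^{-\delta})^{g_k}.\]
\end{Lemma}
\begin{proof}
Take principal coefficients at $t$, put $g'=g^{t'}_{i;u}$, and compute up to Laurent monomials in $Y$. The exchange relation reads $x_{k;t}x_{k;t'}=X_t^{[\delta b^t_k]_+}(1+\hat y_{k;t}^{-\delta})$, so (\ref{base}) gives $X_t^g=X_{t'}^{g'}(1+\hat y_{k;t}^{-\delta})^{g_k}$. Theorem \ref{FZ} (iii) gives $X_t^gF^t_{i;u}(\hat Y_t)=X_{t'}^{g'}F^{t'}_{i;u}(\hat Y_{t'})$. Dividing and setting $X_t=1$, we obtain the claim up to a factor $z^q$. On the $k$-th axis both sides of the claim equal $(1+z_k^{-1})^{[g_k]_+}$, by Lemma \ref{key} (i). Hence $q=0$.
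\end{proof}

Taking $\deg_\omega$ in (\ref{Y}) yields the vector
\begin{equation}\label{normal}
\omega'=R_k(-\delta B_t)^\top\omega,\qquad\text{for any sign $\delta$ with }\delta\omega_k\geqslant0 .
\end{equation}
We say that the face $N_{t'}^{\omega'}$ \textbf{correlates} to $N_t^\omega$. This is the rule by which faces are followed in \cite[Section 7]{P}, expressed through normal vectors. Indeed, by Lemma \ref{change} the mutation treats each line parallel to $e_k$ separately and reverses it. For $\omega_k\neq0$ the rule exchanges a top face with the bottom face having the same projection along $e_k$, and for $\omega_k=0$ it keeps the normal vector.

Let $\epsilon=\pm$ and $I\subseteq[1,n]$. Choose $w\in\R^n$ with $w_i=0$ for $i\in I$ and $\epsilon w_i>0$ for $i\notin I$. The face $S^\epsilon_I=N_{t_0}^w$ of the cube is parallel to $\R^I$. It contains the vertex $o^\epsilon=S^\epsilon_\emptyset$, where $o^+=(1,\dots,1)^\top$ and $o^-=0$. Transport $w$ along $\mu$ by (\ref{normal}) to a vector $\omega$, and put $\mu(S^\epsilon_I)=N_t^\omega$. The next proposition computes this face and shows that it does not depend on $w$.

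\begin{Proposition}\label{face}
Let $\epsilon=+$, and let $u$ be the companion of $t$. Then $\omega=\check G^t_{t_0}w$, and $\mu(S^+_I)$ is the image, weights included, of the Newton polytope of
\[\Phi_u=\prod_{i\in I}F^u_{i;t_0}(\B|_I)^{1+a_i}\,F^u_{i;\mu_it_0}(\B|_I),\qquad a_i=\sum_{l\notin I}[b^{t_0}_{il}]_+,\]
under the affine embedding $p\mapsto\Gamma p+\sum_{l\notin I}[c^t_{l;t_0}]_+$.
\end{Proposition}
\begin{proof}
First let $v\in\T_n$ and $\eta\geqslant0$ be arbitrary. By (\ref{base}), the vectors $\check G^t_v\eta$ for $t\in\T_n$ are related by (\ref{normal}), and each factor $1+z_k^{-\delta}$ in Lemma \ref{change} has degree $0$ for them. So the degree of $F^t_{i;v}$ with respect to $\check G^t_v\eta$ does not depend on $t$. It is $0$ for $t=v$. Hence $(\check G^t_v)^\top p\leqslant0$ for every exponent $p$ of $F^t_{i;v}$, which by (\ref{dual}) means
\begin{equation}\label{cone}
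N(F^t_{i;v})\subseteq-C^t_v\,\R^n_{\geqslant0}.
\end{equation}
(For skew-symmetrizable matrices this vanishing of degrees is known; see \cite{C}.)

We have also shown that $\omega=\check G^t_{t_0}w$. Since $w$ vanishes on $I$, we get $\omega=\check G^t_vw$ for all $v\in\T_I$, and so
\begin{equation}\label{pair}
\omega^\top c^t_{j;v}=w_j\qquad(v\in\T_I,\ j\in[1,n]).
\end{equation}
By (\ref{cone}) and (\ref{pair}), an exponent $p$ of $F^t_{i;u}$ satisfies $\omega^\top p\leqslant0$, with equality only if $p\in-\Gamma\R^I_{\geqslant0}$. As $p\geqslant0$ and $\Gamma\geqslant0$, equality forces $p=0$. The constant term is $1$ by Lemma \ref{key} (i). Thus $\ini_\omega F^t_{i;u}=1$ for all $i\in[1,n]$.

Now walk from $u$ to any $v$ inside $\T_I$. By (\ref{pair}), the two monomials in (\ref{F}) have degree $0$ at every step. By Lemma \ref{companion} (i), they arise from those for $\B|_I$ by the substitution $z^p\mapsto z^{\Gamma p}$. Taking $\ini_\omega$ in (\ref{F}), we find inductively that $F^t_{i;v}$ has degree $0$, and that $\ini_\omega F^t_{i;v}$ is the image of $F^u_{i;v}(\B|_I)$ under this substitution for $i\in I$, and is $1$ for $i\notin I$.

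This accounts for the factors of $\Pi_t$ with $l\in I$. For $l\notin I$, the degree of the first term of (\ref{F}) at $t_0$ exceeds that of the second by $w_l>0$. Hence
\[\ini_\omega\big(F^t_{l;t_0}F^t_{l;\mu_lt_0}\big)=z^{[c^t_{l;t_0}]_+}\prod_{i\in I}\big(\ini_\omega F^t_{i;t_0}\big)^{[b^{t_0}_{il}]_+}.\]
Multiplying over all $l$ proves the proposition.
\end{proof}

By Theorem \ref{FZ} (iv), $N_t(-\B)$ is a translate of $-N_t(\B)$. The rule (\ref{normal}) is unchanged when $\B$, $\omega$ and $\omega'$ are all negated. So statements about $\epsilon=-$ for $\B$ reduce to statements about $\epsilon=+$ for $-\B$.

We use the following notions from \cite{P}; the proof below shows that they are well defined. The $i$-th column of $\overrightarrow{\mu(L^\epsilon)}$ is the primitive vector along the edge $\mu(S^\epsilon_{\{i\}})$, pointing toward $\mu(o^+)$ or away from $\mu(o^-)$. The $i$-th column of $\overrightarrow{\mu(L^\epsilon)}^\bot$ is the primitive outer normal of the facet spanned by the other $n-1$ edges. A further step $\mu_k$ \textbf{induces} no mutation of $\B|_I$ if $\mu(S^\epsilon_I)$ contains no segment parallel to $e_k$. Otherwise it induces $\mu_j$, where the linear part of the embedding in Proposition \ref{face} sends $e_j$ to $e_k$.

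\begin{Theorem}\label{realization}
Let $\mu$ lead from $t_0$ to $t$, and let $\epsilon=\pm$. The faces of $N_t$ through the vertex $\mu(o^\epsilon)$ are the $\mu(S^\epsilon_I)$, and $\dim\mu(S^\epsilon_I)=|I|$. Moreover:

(i)\;$C^{\epsilon B_t;t}_{t_0}=\overrightarrow{\mu(L^\epsilon)}$.

(ii)\;$G^{-\epsilon B_t^\top;t}_{t_0}=\epsilon\,\overrightarrow{\mu(L^\epsilon)}^\bot$.

(iii)\;Let the sequence induced by $\mu$ end at $u\in\T_I$. A further step $\mu_k$ induces a mutation if and only if $k\notin\bigcup_{i\notin I}\operatorname{supp}(g^{-\epsilon B_t^\top;t}_{i;t_0})$. It then induces $\mu_j$, for the unique $j\in I$ such that the $k$-th row of $G^{-\epsilon B_t^\top;t}_{t_0}[I]$ equals the $j$-th row of $G^u_{t_0}(-\epsilon\B^\top|_I)$.
\end{Theorem}
\begin{proof}
We may assume $\epsilon=+$. Write $c_i=c^t_{i;t_0}$ and $\check G=\check G^t_{t_0}$. Proposition \ref{face} for $I=\emptyset$ shows that $\mu(o^+)$ is a vertex whose normal cone contains
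\[\check G\,\R^n_{\geqslant0}=\{\omega:\omega^\top c_i\geqslant0\text{ for all }i\}.\]
For $I=\{i\}$, the polynomial $\Phi_u$ is a positive power of $1+z_i$ and $\Gamma=\pm c_i$. So $\mu(S^+_{\{i\}})$ is an edge through this vertex, parallel to $c_i$. It must leave the vertex in the direction $-c_i$. Hence the normal cone is exactly $\check G\,\R^n_{\geqslant0}$. This gives the description of the faces, and also (i) and (ii), since all the columns are primitive.

The face $\mu(S^+_I)$ is parallel to $\Gamma\R^I$ by Lemma \ref{companion} (i). So Lemma \ref{companion} (ii) shows that the induced sequence is the walk of companions, and gives the criterion in (iii). If $\Gamma e_j=e_k$, then Lemma \ref{companion} (i) and (\ref{dual}) give
\[\sum_{i}\check g^t_{ki;t_0}\,c_i=e_k=C^t_{t_0}[I]\,C^u_{t_0}(\B|_I)^{-1}e_j=\sum_{i\in I}g^u_{ji;t_0}(\check\B|_I)\,c_i .\]
Thus the two rows agree. The index $j$ is unique because an invertible matrix has distinct rows.
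\end{proof}

The same tools also recover \cite[Theorem 4.2]{P}, proved in \cite{CL} for skew-symmetrizable matrices.

\begin{Corollary}
Over any semifield, suppose that $x_{i;t_0}$ belongs to $X_t$ for all $i\notin I$. Then $X_t$ is a permutation of $X_u$ for some $u\in\T_I$.
\end{Corollary}
\begin{proof}
Let $x_{i;t_0}=x_{k;t}$. Apply Theorem \ref{FZ} (iii) with initial vertex $t$, send $\P$ to $1$, and give the variables $X_t$ arbitrary degrees $\eta\in\R^n$. Since $F^t_{i;t_0}$ is subtraction-free with constant term $1$, we get $\eta^\top g^t_{i;t_0}\leqslant\eta_k$ for all $\eta$. So $g^t_{i;t_0}=e_k$.

Let $u$ be the companion of $t$. A row of $G^t_u$ which is non-zero outside $I$ has sign $+$, by the above. Any other row has sign $+$ by Lemma \ref{companion} (ii) for $\check\B$ and (\ref{dual}). Thus $G^t_u$ and $\check G^t_u$ are non-negative. By (\ref{dual}) and sign-coherence, so are $\check C^t_u$ and $C^t_u$. Hence $G^t_u$ is a permutation matrix, and $F^t_{i;u}=1$ for all $i$ by (\ref{cone}). Theorem \ref{FZ} (iii) finishes the proof.
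\end{proof}

\section{The polytopes of $B$ and $-B^\top$}
A point $p\in N_t$ stands for the monomial $X_t^h\hat Y_t^p$, where $h=\sum_l(g^t_{l;t_0}+g^t_{l;\mu_lt_0})$. Its \textbf{$x_k$-degree} is $(h+B_tp)_k$. The next proposition is \cite[Theorem 7.3 (iv)]{P} for the faces through $\mu(o^\epsilon)$.

\begin{Proposition}\label{star}
Match $\mu(S^\epsilon_I)\subseteq N_t(\B)$ with $\mu(S^\epsilon_I)\subseteq N_t(\check\B)$. This respects inclusion, dimension, correlation and induced mutation sequences. For each $k$, it also preserves the property of containing a segment parallel to $e_k$, and the property that all points have $x_k$-degree $0$.
\end{Proposition}
\begin{proof}
Assume $\epsilon=+$. All claims but the last follow from Theorem \ref{realization} and the fact that $\B$ and $\check\B$ have the same companions.

Put $G=G^t_{t_0}$, $c_l=c^t_{l;t_0}$ and $b_l=b^{t_0}_l$. Comparing $g$-vectors in (\ref{exchange}) gives $h=\sum_l(G[b_l]_+-B_t[c_l]_+)$. So $h+B_tp=\sum_lG[b_l]_+$ at the vertex $p=\mu(o^+)=\sum_l[c_l]_+$. Along the $i$-th edge this vector changes by multiples of $B_tc_i=Gb_i$. Since the $k$-th row of $G$ is sign-coherent, the $x_k$-degree vanishes on $\mu(S^+_I)$ exactly when
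\[(G[b_l]_+)_k=0\ \text{ for all }l\qquad\text{and}\qquad(G[-b_i]_+)_k=0\ \text{ for all }i\in I.\]
This depends only on the signs of the entries of $G$ and $B_{t_0}$. These are the same for $\check\B$, by Theorem \ref{main1} (iv) and sign-skew-symmetry.
\end{proof}

The matching need not extend to all faces. For positive integers $d,d'$ let
\[B(d,d')=\begin{pmatrix}0&0&1&1\\0&0&-1&-d\\-1&1&0&0\\-1&d'&0&0\end{pmatrix},\qquad\text{so that}\qquad -B(d,d')^\top=B(d',d).\]
The directed graph with an arrow $i\to j$ for each $b_{ij}>0$ has no oriented cycle. Huang and Li \cite{HL} proved that every sign-skew-symmetric matrix with this property is TSSS. This is our only use of their theorem.

\begin{Proposition}\label{counter}
Let $t=\mu_4\mu_3\mu_2\mu_1t_0$. Then $N_t$ has $36$ vertices if $B_{t_0}=B(1,2)$, and $37$ vertices if $B_{t_0}=B(2,1)$.
\end{Proposition}
\begin{proof}
Let $B_{t_0}=B(d,d')$, and note that $B_{\mu_2\mu_1t_0}=-B_{t_0}$. Write $F_l=F^t_{l;t_0}$, $F'_l=F^t_{l;\mu_lt_0}$ and $M=z_2z_3z_4^{d'}$. Apply (\ref{F}) and (\ref{CG}) from $t$ in the directions $4,3,2,1$, and then once in each direction. This gives $F'_1=F'_2=1$ and
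\begin{align*}
F_3&=z_3+1,& F_4&=z_4+1,\\
F_1&=z_1F_3F_4+1,& F_2&=F_3F_4^{d'}+M,\\
F_3F'_3&=z_3^{-1}MF_1+F_2,& F_4F'_4&=z_4^{-1}M^dF_1+F_2^d.
\end{align*}
For $\omega\in\R^4$, subtract the degree of the second summand from that of the first in each of these six expressions. The results are
\begin{equation}\label{six}
\omega_3,\quad\omega_4,\quad\alpha_1,\quad\alpha_2,\quad\beta_3-\omega_3,\quad\beta_4-\omega_4,
\end{equation}
where
\begin{align*}
\alpha_1&=\omega_1+[\omega_3]_++[\omega_4]_+,&\alpha_2&=-\omega_2+[-\omega_3]_++d'[-\omega_4]_+,\\
\beta_3&=[\alpha_1]_+-[\alpha_2]_+,&\beta_4&=[\alpha_1]_+-d[\alpha_2]_+ .
\end{align*}
We may use $(\alpha_1,\alpha_2,\omega_3,\omega_4)$ as coordinates on $\R^4$.

Every vertex is $N_t^\omega$ for some $\omega$ at which the numbers (\ref{six}) are non-zero. Their signs determine the monomial $\ini_\omega\Pi_t$. Conversely, a vertex of a Minkowski sum determines a vertex of each summand. So it determines the leading monomials of the six divisors of $\Pi_t$ above, and hence, one after another, the six signs. It therefore suffices to count the patterns of non-zero signs of (\ref{six}).

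Fix $\alpha_1$ and $\alpha_2$. As $\omega_i$ varies, the pair $(\omega_i,\beta_i-\omega_i)$ always takes both patterns of unequal signs. It takes $(+,+)$ exactly when $\beta_i>0$, and $(-,-)$ exactly when $\beta_i<0$. We go through the quadrants of $(\alpha_1,\alpha_2)$.

(a)\;In the quadrant $(-,-)$ we have $\beta_3=\beta_4=0$. This gives $4$ patterns.

(b)\;In each of $(+,-)$ and $(-,+)$, both $\beta_i$ have a fixed non-zero sign. This gives $9$ patterns each.

(c)\;In the quadrant $(+,+)$ each $\beta_i$ takes both signs. There are $4$ patterns in which neither pair has equal signs, and $8$ in which exactly one does. The remaining patterns correspond to the non-zero sign patterns of $(\alpha_1-\alpha_2,\ \alpha_1-d\alpha_2)$. There are $2$ of these if $d=1$, and $3$ if $d>1$.

The total is $4+18+12+2=36$ for $d=1$, and $37$ for $d=2$.
\end{proof}

\begin{Remark}
No such example is skew-symmetrizable. Suppose $-B_t^\top=DB_tD^{-1}$ with $D=\operatorname{diag}(d_1,\dots,d_n)$ positive. Then $\check C=DCD^{-1}$, and taking degrees in (\ref{F}) gives $N(\check F^t_{j;u})=d_j^{-1}D\,N(F^t_{j;u})$. So the normal fans of $N_t(\B)$ and $N_t(\check\B)$ are linearly isomorphic.
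\end{Remark}

\end{document}
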